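\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref,enumerate}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Var}{\mathrm{Var}}

\title{Algebraic expanders have cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since sparse expanders have negative curvature, the curvature criterion for cutoff says nothing about them. Peres conjectured that vertex-transitive expanders have cutoff nonetheless. We prove an analogue of this conjecture in which the boundedly many generators are replaced by boundedly many one-parameter unipotent subgroups of $\mathrm{GL}_n(\FF_p)$. Under a power-saving form of expansion, cutoff occurs on every such group $G$ as soon as $\log\log|G|\ll\log p\ll\log|G|$. This covers the elementary groups $\mathrm{EL}_3(R)$ over arbitrary boundedly generated finite $\FF_p$-algebras, and in particular $\mathrm{SL}_{3n}(\FF_p)$. The proof does not compute the mixing time. It uses a monotonicity property in place of curvature: deleting a step from the walk cannot increase the rank of the associated polynomial map. Our degrees diverge, and the bounded-degree conjecture is not settled here.
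\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Cutoff on expanders}
Let $(X_t)_{t\ge 0}$ be a random walk on a finite group $G$, started at the identity, and let $\pi$ be the uniform law on $G$. The \emph{mixing time} at precision $\varepsilon\in(0,1)$ is
\begin{eqnarray*}
\tmix(\varepsilon) & := & \min\left\{t\ge 0\colon \max_{A\subseteq G}\left|\PP(X_t\in A)-\pi(A)\right|\le\varepsilon\right\}.
\end{eqnarray*}
A sequence of walks has \emph{cutoff} if $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to 1$ for every $\varepsilon\in(0,1)$. Most proofs of cutoff go through a sharp computation of the mixing time. A notable exception is the criterion of Salez \cite{SalezCutoff}, which derives cutoff from non-negative curvature and a sufficiently large spectral gap.

Expanders have a spectral gap by definition, so they are the first graphs on which one would like to use this criterion. However, Salez also proved that bounded-degree expanders are never non-negatively curved \cite{SalezSparse}, answering a question of Naor and Milman. The obstruction is now known to be severe: under a degree bound, non-negative curvature forces polynomial growth \cite{BHM,BCH,DLZ}. Cutoff on expanders must therefore come from another mechanism. Expansion alone is not enough, as shown by Lubetzky and Sly \cite{LSexplicit}, and Peres conjectured that symmetry is the missing ingredient (see \cite{LP,SalezVar}).

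\begin{question}[Peres]\label{quest}
Does lazy simple random walk have cutoff on every family of vertex-transitive expanders of bounded degree?
\end{question}

Cutoff is known for random regular graphs \cite{LSregular}, Ramanujan graphs \cite{LP}, certain covered expanders \cite{BL}, long-range expanders \cite{Altschuler}, and Cayley graphs with many random generators \cite{Zhu}. In each case, the proof identifies the mixing time. For abelian and conjugacy-invariant walks, general criteria are available thanks to commutation \cite{BHS,HHPS}. For a general expander, Salez showed that cutoff is equivalent to a concentration property of the information content of $X_t$ \cite{SalezVar}. The difficulty is that, on a non-commutative group, changing a single step in the middle of the trajectory can move the endpoint arbitrarily far.

\subsection{Main result}
We overcome this difficulty for Cayley graphs of algebraic origin. Let $p$ be a prime. A \emph{root subgroup of degree at most $m$} is a homomorphism $u\colon(\FF_p,+)\to\mathrm{GL}_n(\FF_p)$ whose matrix entries are given by polynomials of degree at most $m$. The basic example is $u(\alpha)=\mathrm{Id}+\alpha Z$, where $Z$ is any matrix with $Z^2=0$. Given root subgroups $u_1,\ldots,u_k$, let $G$ be the group that they generate, and set
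\begin{eqnarray}
\label{def:walk}
X_t & := & u_{W_1}(\alpha_1)\,u_{W_2}(\alpha_2)\cdots u_{W_t}(\alpha_t),
\end{eqnarray}
where the $W_s$ are uniform on $[k]=\{1,\ldots,k\}$, the $\alpha_s$ are uniform on $\FF_p$, and all are independent. This is simple random walk on a Cayley graph of degree $kp$, loops and multiple edges included. Its transition operator is $P=\frac1k(E_1+\cdots+E_k)$, where
\begin{eqnarray*}
(E_if)(g) & := & \frac 1p\sum_{\alpha\in\FF_p}f\left(g\,u_i(\alpha)\right)
\end{eqnarray*}
is an orthogonal projection on $L^2(\pi)$. Write $\Pi$ for the projection onto constants. For $\theta>0$, we say that $(u_1,\ldots,u_k)$ is \emph{$\theta$-expanding} if
\begin{eqnarray}
\label{def:exp}
\left\|E_1E_2\cdots E_k-\Pi\right\| & \le & p^{-\theta}.
\end{eqnarray}
Finally, we measure the size of the group by
\begin{eqnarray*}
N & := & \frac{\log|G|}{\log p}.
\end{eqnarray*}

\begin{theorem}[Main result]\label{th:main}
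Fix $k\ge 2$, $m\ge 1$, $\theta>0$ and $\varepsilon\in(0,1/2)$. There is a constant $C=C(k,m,\theta,\varepsilon)$ with the following property. For every prime $p$, every $n$, and every $\theta$-expanding $k$-tuple of root subgroups of $\mathrm{GL}_n(\FF_p)$ of degree at most $m$ with $N\ge 3$, we have
\begin{eqnarray}
\label{order}
\frac NC-C\ \le\ \tmix(1-\varepsilon) & \le & \tmix(\varepsilon)\ \le\ CN,\\
\label{window}
\tmix(\varepsilon)-\tmix(1-\varepsilon) & \le & CN\left(\frac{1}{\sqrt{\log N}}+\frac{\log N}{\log p}\right).
\end{eqnarray}
\end{theorem}

The constant depends neither on the size of the matrices nor on the structure of $G$. Since $N\le\log_2|G|$, we obtain the following asymptotic statement.

\begin{theorem}[Cutoff]\label{th:cutoff}
Consider a sequence of walks as in Theorem \ref{th:main}, with $k,m,\theta$ fixed. If
\begin{eqnarray}
\label{regime}
\log\log|G|\ \ll\ \log p\ \ll\ \log|G|,
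\end{eqnarray}
then the sequence has cutoff.
\end{theorem}

The expansion hypothesis holds for one of the standard sources of expanders, the elementary groups over finitely generated rings \cite{Kassabov,EJ}. Let $R$ be a finite associative unital $\FF_p$-algebra. For $a\in R$ and $i\ne j$, let $e_{ij}(a)$ be the $3\times 3$ matrix with ones on the diagonal, $a$ in position $(i,j)$, and zeros elsewhere. These matrices generate a group $\mathrm{EL}_3(R)$, which acts faithfully and $\FF_p$-linearly on $R^3$.

\begin{corollary}[Elementary groups]\label{co:EL}
Fix $\ell\ge 1$. Consider any sequence of finite $\FF_p$-algebras $R$, each equipped with algebra generators $x_1,\ldots,x_\ell$, such that $\dim R\to\infty$ and $\log p\gg\log\dim R$. Then the walks on $\mathrm{EL}_3(R)$ driven by the $\ell+3$ root subgroups
\begin{eqnarray}
\label{gens}
e_{12}(\alpha),\quad e_{23}(\alpha),\quad e_{31}(\alpha),\quad e_{31}(\alpha x_1),\quad\ldots,\quad e_{31}(\alpha x_\ell)
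\end{eqnarray}
have cutoff.
\end{corollary}

Taking for $R$ the algebra of $n\times n$ matrices, with any generating pair, gives $\mathrm{SL}_{3n}(\FF_p)$. Other choices give $\mathrm{SL}_3(\FF_{p^n})$ and $\mathrm{SL}_3(\FF_p[x]/(x^n))$.

\begin{remark}[Degrees]
Theorem \ref{th:cutoff} falls short of answering Question \ref{quest}, because (\ref{regime}) requires the degree to exceed every fixed power of $\log|G|$. For polylogarithmic degrees, Theorem \ref{th:main} gives an approximate cutoff: if $p\ge(\log_2|G|)^A$ and $N\to\infty$, then $\limsup\tmix(\varepsilon)/\tmix(1-\varepsilon)\le 1+C^2/A$.
\end{remark}

\begin{remark}[Expansion]
Condition (\ref{def:exp}) implies a uniform spectral gap. Indeed, if $f$ has mean $0$ and norm $1$, then by telescoping and the Cauchy--Schwarz inequality,
\begin{eqnarray*}
1-2^{-\theta}\ \le\ \|f-E_1\cdots E_kf\|\ \le\ \sum_{i=1}^k\|f-E_if\|\ \le\ k\sqrt{\langle f,f-Pf\rangle}.
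\end{eqnarray*}
What (\ref{def:exp}) adds is that the gain should be a power of the degree. The exponent $\theta$ may be arbitrarily small, so no Ramanujan-type optimality is required.
\end{remark}

\subsection{Proof outline}
\paragraph{Strategy.} Given the word $W=W_1\ldots W_t$, the position (\ref{def:walk}) is the image of a uniform point of $\FF_p^t$ under a polynomial map. Its information content is then close to $\rk(W)\log p$, where $\rk(W)$ is the rank of the Jacobian matrix of that map. This link between rank and entropy is due to Dvir, Gabizon and Wigderson \cite{DGW}, and we prove the version that we need. It reduces the problem to the concentration of $\rk(W)$.

We have no useful worst-case bound on the effect of changing one letter of $W$. However, deleting a letter amounts to setting a variable equal to zero, and this cannot increase the rank. The effect of a deletion thus has a constant sign. Its mean absolute value is therefore a difference of two expectations, which does not depend on the position of the letter. At the last position, it is at most $1$. Hypercontractivity turns this $L^1$ estimate into the bound $\Var(\rk(W))=O(t^2/\log t)$, by the method of Kahn, Kalai and Linial \cite{KKL} and Talagrand \cite{Talagrand} (see also \cite{BKS}). This logarithmic gain over the trivial bound is enough for cutoff.

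\paragraph{Further questions.} The concentration step needs no algebra. For any $k$ elements $s_1,\ldots,s_k$ of any group, Proposition \ref{pr:monotone} below applies to the function
\begin{eqnarray*}
w_1\ldots w_t & \longmapsto & \log_2\left|\left\{s_{w_1}^{b_1}\cdots s_{w_t}^{b_t}\colon b\in\{0,1\}^t\right\}\right|.
\end{eqnarray*}
Thus, on every bounded-degree Cayley graph, the logarithm of the size of the support of the lazy walk, given the generators that it proposes, is concentrated. Algebraic geometry serves to show that the walk is roughly uniform on such a support, and this is where $p$ must be large. It would be interesting to know whether Corollary \ref{co:EL} holds for fixed $p$, and whether (\ref{def:exp}) can be weakened to a uniform spectral gap.

\paragraph{Organization of the paper.} Section \ref{sec:poly} concerns polynomial maps, and compares their rank with their dimension and their entropy. Section \ref{sec:proof} contains the proof of Theorem \ref{th:main}. After the preparations of Section \ref{sec:stage}, it has two steps:
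\begin{enumerate}
\item Monotonicity under deletion implies concentration of the rank (Section \ref{sec:concentration}).
\item Concentration of the rank implies cutoff (Section \ref{sec:cutoff}).
\end{enumerate}
Corollary \ref{co:EL} is deduced in Section \ref{sec:EL}.

\section{Polynomial maps over prime fields}
\label{sec:poly}
In this section, $t,d\ge 1$ are integers, $\KK$ is an algebraic closure of $\FF_p$, and $\Phi=(\Phi_1,\ldots,\Phi_M)$ is a tuple of polynomials in $\FF_p[z_1,\ldots,z_t]$ of total degree at most $d$. We attach two integers to $\Phi$.
\begin{itemize}
\item Its \emph{rank} $r$ is the rank of the matrix $(\partial\Phi_i/\partial z_s)_{i,s}$ over the field $\KK(z_1,\ldots,z_t)$. Equivalently, it is the largest size of a minor which is not the zero polynomial.
\item Its \emph{dimension} $D$ is the dimension of the Zariski closure $Y$ of $\Phi(\KK^t)$ in $\KK^M$. Equivalently, it is the transcendence degree of $\KK(\Phi_1,\ldots,\Phi_M)$ over $\KK$.
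\end{itemize}
Both lie between $0$ and $t$, and the variety $Y$ is irreducible.

\subsection{Counting points}
We use three classical facts. Recall that the degree of an irreducible variety of dimension $D$ is the number of points in which it meets a generic affine subspace of codimension $D$.
\begin{enumerate}[(A)]
\item \emph{B\'ezout's inequality} \cite{Heintz}. The common zero set in affine space over $\KK$ of $j$ polynomials of degree at most $d$ has at most $d^j$ irreducible components.
\item \emph{Rational points} \cite[Lemma 2.1]{CM}. An irreducible affine variety $Y$ of dimension $D$ defined over $\FF_p$ has at most $\deg(Y)\,p^D$ points with coordinates in $\FF_p$.
\item \emph{The Schwartz--Zippel lemma} \cite{Schwartz}. A non-zero polynomial of total degree at most $e$ vanishes on at most a fraction $e/p$ of $\FF_p^t$.
\end{enumerate}

\begin{lemma}[Size of the image]\label{lm:image}
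We have $|\Phi(\FF_p^t)|\le d^Dp^D$.
\end{lemma}
\begin{proof}
By Chevalley's theorem, $\Phi(\KK^t)$ contains a dense open subset $U$ of $Y$. Since $Y\setminus U$ has dimension less than $D$, a generic affine subspace $H$ of codimension $D$ meets $Y$ in $\deg(Y)$ points, all in $U$. Thus, $\Phi^{-1}(H)$ is a disjoint union of $\deg(Y)$ non-empty closed sets. It is also the zero set of $D$ polynomials of degree at most $d$. By (A), $\deg(Y)\le d^D$, and (B) completes the proof.
\end{proof}

\subsection{Rank and dimension}
In characteristic zero, rank and dimension coincide. Here they may differ, and we cannot afford to take $p$ so large that this is excluded. The following bound on the discrepancy will suffice.

\begin{lemma}[Inseparability is limited]\label{lm:insep}
We have $p^{D-r}\le d^D$.
\end{lemma}
\begin{proof}
Choose algebraically independent entries $f_1,\ldots,f_D$ of $\Phi$. Complete them into a transcendence basis $f_1,\ldots,f_t$ of $L:=\KK(z_1,\ldots,z_t)$, using $t-D$ of the variables. Then $L$ is a finite extension of $F:=\KK(f_1,\ldots,f_t)$. We show that
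\begin{eqnarray*}
p^{D-r}\ \le\ [L:F]\ \le\ d^D.
\end{eqnarray*}

The upper bound is a classical dimension count. Put $\nu:=[L:F]$. Since $L=F[z_1,\ldots,z_t]$, there is a basis $g_1,\ldots,g_\nu$ of $L$ over $F$ consisting of monomials. For $s\ge 1$, consider the products
\begin{eqnarray*}
g_j\,f_1^{a_1}\cdots f_t^{a_t},\qquad 1\le j\le\nu,\qquad d(a_1+\cdots+a_D)+a_{D+1}+\cdots+a_t\le s.
\end{eqnarray*}
They are linearly independent over $\KK$, and their number is $(1+o(1))\,\nu s^t/(t!\,d^D)$ as $s\to\infty$. They are polynomials of degree at most $s+O(1)$, so they lie in a space of dimension $(1+o(1))\,s^t/t!$. Hence $\nu\le d^D$.

For the lower bound, note that the Jacobian matrix of $(f_1,\ldots,f_t)$ has rank at most $r+(t-D)$. The derivations $\sum_sc_s\,\partial/\partial z_s$ with $c_s\in L$ that annihilate $f_1,\ldots,f_t$ therefore form an $L$-vector space $\mathcal D$ of dimension at least $D-r$. They all vanish on the subfield $F'$ generated by $F$ and the $p$-th powers of elements of $L$. Now adjoin $z_1,\ldots,z_t$ to $F'$ one at a time. Since $z_s^p\in F'$, each step has degree $1$ or $p$. If $e$ steps have degree $p$, then $[L:F']=p^e$, and $L$ is generated over $F'$ by the $e$ corresponding variables. An element of $\mathcal D$ is determined by its values on these variables. Thus $D-r\le e$, and $p^{D-r}\le[L:F']\le[L:F]$.
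\end{proof}

\subsection{Rank and entropy}
We can now say in what sense the image of a uniform point carries $r\log p$ units of information.

\begin{proposition}[Rank determines entropy]\label{pr:entropy}
Let $\alpha$ be uniform on $\FF_p^t$.
\begin{enumerate}[(i)]
\item The random variable $\Phi(\alpha)$ takes at most $d^{2t}p^r$ values.
\item There is a set $\Omega\subseteq\FF_p^t$ with $\PP(\alpha\notin\Omega)\le td/p$ such that for every $y\in\FF_p^M$,
\begin{eqnarray*}
\PP\left(\alpha\in\Omega,\ \Phi(\alpha)=y\right) & \le & d^{t}p^{-r}.
\end{eqnarray*}
\end{enumerate}
\end{proposition}
\begin{proof}
Lemmas \ref{lm:image} and \ref{lm:insep} give $|\Phi(\FF_p^t)|\le d^{2D}p^r$, which implies (i).

Claim (ii) is trivial if $r=0$. Otherwise, we may relabel so that the polynomial
$J:=\det(\partial\Phi_i/\partial z_s)_{1\le i,s\le r}$
is non-zero. Its degree is at most $td$, so by (C) the set $\Omega:=\{J\ne 0\}$ satisfies $\PP(\alpha\notin\Omega)\le td/p$. Fix $y$ and the values of $z_{r+1},\ldots,z_t$, and view $\Phi_1=y_1,\ldots,\Phi_r=y_r$ as a system of equations in $z_1,\ldots,z_r$. At a solution where $J\ne 0$, the tangent space is trivial, so the solution is an isolated point of the zero set in $\KK^r$. By (A), there are at most $d^r$ such solutions. The conditional probability of our event given $\alpha_{r+1},\ldots,\alpha_t$ is therefore at most $d^rp^{-r}$.
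\end{proof}

\section{Proof of the main result}
\label{sec:proof}
In Sections \ref{sec:stage}--\ref{sec:cutoff}, we fix $k,m,\theta,\varepsilon$ and root subgroups $u_1,\ldots,u_k$ as in Theorem \ref{th:main}. We also fix polynomials of degree at most $m$ representing their entries. The constants $C_1,C_2,\ldots$ and those implicit in the notation $O(\cdot)$ depend only on $k,m,\theta,\varepsilon$.

\subsection{Setting the stage}
\label{sec:stage}
The expansion hypothesis enters only through the following lemma. It says that a deficit of $b\log p$ units of information is repaired in $O(b+1)$ steps.

\begin{lemma}[Mixing from a bounded density]\label{lm:finish}
Let $b\ge 0$, and let $\mu$ be a non-negative measure on $G$ with $\mu(G)\le 1$ and $\max_g\mu(g)\le p^b/|G|$. Then for every integer $s\ge C_1(b+1)$,
\begin{eqnarray*}
\sum_{g\in G}\left|(\mu P^s)(g)-\mu(G)\pi(g)\right| & \le & \varepsilon.
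\end{eqnarray*}
\end{lemma}
\begin{proof}
Let $h:=\mu/\pi$ and $h_0:=h-\Pi h$. With norms taken under $\pi$, we have
$\|h_0\|_1\le 2$ and $\|h_0\|_2^2\le\|h\|_\infty\|h\|_1\le p^b$.
Since $P$ is symmetric, the sum to be bounded is
\begin{eqnarray*}
\|P^sh_0\|_1 & \le & \EE\left\|E_{W_1}\cdots E_{W_s}h_0\right\|_1.
\end{eqnarray*}
Cut $\lfloor s/k\rfloor$ consecutive blocks of length $k$ out of $W_1\ldots W_s$, and let $B$ be the number of blocks equal to $(1,2,\ldots,k)$. Each $E_i$ preserves the mean and is a contraction in $L^1$ and in $L^2$. By (\ref{def:exp}),
\begin{eqnarray*}
\left\|E_{W_1}\cdots E_{W_s}h_0\right\|_1 & \le & \min\left\{2,\ p^{\,b/2-\theta B}\right\}.
\end{eqnarray*}
The right-hand side is at most $\varepsilon/2$ when $B\ge b':=\theta^{-1}\left(b/2+\log_2(2/\varepsilon)\right)$. Now $B$ is binomial with mean $\lfloor s/k\rfloor k^{-k}$, and this mean exceeds $\max\{2b',16/\varepsilon\}$ if $C_1$ is large enough. Chebyshev's inequality then gives $\PP(B<b')\le 4/\EE[B]\le\varepsilon/4$, and the lemma follows.
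\end{proof}

\begin{proof}[Proof of (\ref{order})]
For the upper bound, apply Lemma \ref{lm:finish} to the Dirac mass at the identity, with $b=N$. For the lower bound, note that $X_t$ takes at most $(kp)^t$ values. At time $t=\tmix(1-\varepsilon)$, we must therefore have $(kp)^t\ge\varepsilon p^N$, whence
$t\ge N/(1+\log_2k)-\log_2(1/\varepsilon)$.
\end{proof}

It remains to prove (\ref{window}). To a word $w=w_1\ldots w_t$ over the alphabet $[k]$, we associate the matrix
\begin{eqnarray*}
\Phi_w(z_1,\ldots,z_t) & := & u_{w_1}(z_1)\cdots u_{w_t}(z_t),
\end{eqnarray*}
viewed as a tuple of $n^2$ polynomials of degree at most $mt$. Let $\rk(w)$ be its rank in the sense of Section \ref{sec:poly}, the empty word having rank $0$. The key step is the following estimate, which holds for every prime $p$ and requires no expansion.

\begin{theorem}[The rank is concentrated]\label{th:rank}
For every $t\ge 2$,
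\begin{eqnarray*}
\Var\left(\rk(W_1\ldots W_t)\right) & \le & \frac{C_2\,t^2}{\log t},
\end{eqnarray*}
where $C_2$ depends only on $k$.
\end{theorem}

\subsection{Monotonicity implies concentration}
\label{sec:concentration}
Call a real function $f$ on finite words over $[k]$ \emph{admissible} if it vanishes on the empty word and has the following two properties.
\begin{enumerate}[(a)]
\item If $w'$ is obtained from $w$ by deleting any one letter, then $f(w')\le f(w)$.
\item If $w'$ is obtained from $w$ by deleting the \emph{last} letter, then $f(w)\le f(w')+1$.
\end{enumerate}
No analogue of (b) is required for the other letters. Theorem \ref{th:rank} follows from the next two results.

\begin{lemma}[Deleting a step]\label{lm:admissible}
The function $\rk$ is admissible.
\end{lemma}
\begin{proof}
Let $w$ have length $t$, and let $w'$ be obtained by deleting its $i$-th letter. Since $u_{w_i}(0)=\mathrm{Id}$, the map $\Phi_{w'}$ is $\Phi_w$ with $z_i$ set to $0$, up to renaming the variables. Its Jacobian matrix is thus obtained from that of $\Phi_w$ by removing the $i$-th column and setting $z_i=0$. A minor which is non-zero after this substitution was non-zero before it. This proves (a).

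Now take $i=t$. For $s<t$, we have
\begin{eqnarray*}
\frac{\partial\Phi_w}{\partial z_s} & = & \frac{\partial\Phi_{w'}}{\partial z_s}\cdot u_{w_t}(z_t).
\end{eqnarray*}
Right multiplication by $u_{w_t}(z_t)$ is a linear map on the space of $n\times n$ matrices over $\KK(z_1,\ldots,z_t)$. The first $t-1$ columns of the Jacobian matrix of $\Phi_w$ therefore span a space of dimension at most $\rk(w')$. There is only one more column, and (b) follows.
\end{proof}

\begin{proposition}[Admissible functions are concentrated]\label{pr:monotone}
If $f$ is admissible and $t\ge 2$, then
\begin{eqnarray*}
\Var\left(f(W_1\ldots W_t)\right) & \le & 8\log\left(3\sqrt k\right)\frac{t^2}{\log t}+3\,t^{7/4}.
\end{eqnarray*}
\end{proposition}
\begin{proof}
Restrict $f$ to $[k]^t$, equipped with the uniform law. By (a) and (b), we have $0\le f\le t$. For a function $g$ on $[k]^t$, let $\Delta_ig$ be $g$ minus its average over the $i$-th letter.

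\emph{Step 1: the influences are bounded in $L^1$.} Let $w^{(i)}$ be the word $w$ with its $i$-th letter deleted, and set $g_i(w):=f(w)-f(w^{(i)})$. By (a), $g_i\ge 0$. If $W$ is uniform on $[k]^t$, then $W^{(i)}$ is uniform on $[k]^{t-1}$, whatever the position $i$. Consequently,
\begin{eqnarray*}
\|g_i\|_1\ =\ \EE[f(W)]-\EE[f(W^{(i)})]\ =\ \EE[f(W)]-\EE[f(W^{(t)})]\ \le\ 1,
\end{eqnarray*}
where the last step is (b). Since $f(w^{(i)})$ does not depend on $w_i$, we have $\Delta_if=\Delta_ig_i$, so that $\|\Delta_if\|_1\le 2$. Together with $|\Delta_if|\le t$, this yields
\begin{eqnarray}
\label{influences}
\|\Delta_if\|_2^2\ \le\ 2t,\qquad\qquad\|\Delta_if\|_{4/3}^2\ \le\ \left(2t^{1/3}\right)^{3/2}\ \le\ 3\sqrt t.
\end{eqnarray}

\emph{Step 2: hypercontractivity.} Every function $g$ on $[k]^t$ has an orthogonal decomposition $g=\sum_{S\subseteq[t]}g_S$, where $g_S$ depends only on the letters indexed by $S$ and has mean zero in each of them. In these terms, $\Delta_ig=\sum_{S\ni i}g_S$. The general hypercontractivity theorem \cite[Chapter 10]{ODonnell}, with exponents $4/3$ and $2$, states that
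\begin{eqnarray*}
\sum_{S\subseteq[t]}\rho^{2|S|}\|g_S\|_2^2 & \le & \|g\|_{4/3}^2,\qquad\textrm{where}\quad\rho:=3^{-1/2}k^{-1/4}.
\end{eqnarray*}
Apply Parseval's identity and this inequality to $g=\Delta_if$, and sum over $i$. By (\ref{influences}), we get
\begin{eqnarray*}
\sum_S|S|\,\|f_S\|_2^2\ \le\ 2t^2,\qquad\qquad\sum_S|S|\,\rho^{2|S|}\|f_S\|_2^2\ \le\ 3t^{3/2}.
\end{eqnarray*}
For any $\lambda>0$, use the first bound on the sets with $|S|>\lambda$, and the second on those with $1\le|S|\le\lambda$:
\begin{eqnarray*}
\Var(f)\ =\ \sum_{S\ne\emptyset}\|f_S\|_2^2 & \le & \frac{2t^2}{\lambda}+3\rho^{-2\lambda}t^{3/2}.
\end{eqnarray*}
The choice $\lambda=\log t/(4\log(3\sqrt k))$ gives $\rho^{-2\lambda}=t^{1/4}$ and completes the proof.
\end{proof}

\subsection{Concentration implies cutoff}
\label{sec:cutoff}
We now prove (\ref{window}). Set
\begin{eqnarray*}
t\ :=\ \tmix(1-\varepsilon),\qquad\qquad\delta\ :=\ \frac1{\sqrt{\log N}}+\frac{\log N}{\log p}.
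\end{eqnarray*}
If $N$ is bounded or $p\le N^3$, then $\delta$ is bounded away from zero, and (\ref{window}) follows from (\ref{order}). We may therefore assume that $p>N^3$ and that $N$ is larger than any given constant. By (\ref{order}), this ensures that
\begin{eqnarray}
\label{range}
2\ \le\ t\ =\ O(N),\qquad\qquad\frac{mt^2}{p}\ \le\ \frac\varepsilon4.
\end{eqnarray}
Write $W=W_1\ldots W_t$ and $\alpha=(\alpha_1,\ldots,\alpha_t)$, so that $X_t=\Phi_W(\alpha)$. Let $\bar r:=\EE[\rk(W)]$. Theorem \ref{th:rank} and Chebyshev's inequality provide $\sigma=O(N/\sqrt{\log N})=O(N\delta)$ such that
\begin{eqnarray}
\label{chebyshev}
\PP\left(|\rk(W)-\bar r|>\sigma\right) & \le & \frac\varepsilon4.
\end{eqnarray}
We will apply Proposition \ref{pr:entropy} with $d=mt$. Define $\eta$ by $d^t=p^\eta$, and note that
\begin{eqnarray*}
\eta\ =\ \frac{t\log(mt)}{\log p}\ =\ O(N\delta).
\end{eqnarray*}

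\paragraph{Partial mixing forces a nearly full rank.} Let $A\subseteq G$ be the union of the sets $\Phi_w(\FF_p^t)$ over all words $w\in[k]^t$ with $\rk(w)\le\bar r+\sigma$. By (\ref{chebyshev}), we have $\PP(X_t\in A)\ge 1-\varepsilon/4$. By the definition of $t$,
\begin{eqnarray*}
\pi(A)\ \ge\ \PP(X_t\in A)-(1-\varepsilon)\ \ge\ \frac\varepsilon2.
\end{eqnarray*}
On the other hand, Proposition \ref{pr:entropy}(i) gives $|A|\le k^tp^{\,\bar r+\sigma+2\eta}$. Since $|G|=p^N$, we deduce that
\begin{eqnarray}
\label{fullrank}
N-\bar r\ \le\ \sigma+2\eta+\frac{t\log k+\log(2/\varepsilon)}{\log p}\ =\ O(N\delta).
\end{eqnarray}

\paragraph{A nearly full rank forces complete mixing soon afterwards.} For each $w\in[k]^t$, let $\Omega_w$ be the set that Proposition \ref{pr:entropy}(ii) associates with $\Phi_w$. Consider the event
\begin{eqnarray*}
\mathcal E & := & \left\{\rk(W)\ge\bar r-\sigma\right\}\cap\left\{\alpha\in\Omega_W\right\},
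\end{eqnarray*}
which depends only on the first $t$ steps. By (\ref{range}) and (\ref{chebyshev}), we have $\PP(\mathcal E^c)\le\varepsilon/2$. Define $\mu(g):=\PP(\mathcal E,\,X_t=g)$. Conditioning on $W$ and using Proposition \ref{pr:entropy}(ii), we find
\begin{eqnarray*}
\max_{g\in G}\mu(g)\ \le\ p^{\,\eta+\sigma-\bar r}\ \le\ \frac{p^b}{|G|},\qquad\textrm{where}\quad b:=\max\{0,\,N-\bar r+\eta+\sigma\}.
\end{eqnarray*}
By (\ref{fullrank}), $b=O(N\delta)$. Let $s:=\lceil C_1(b+1)\rceil$. The law of $X_{t+s}$ is the sum of $\mu P^s$ and a non-negative measure of mass $\PP(\mathcal E^c)$. Lemma \ref{lm:finish} therefore gives
\begin{eqnarray*}
\frac12\sum_{g\in G}\left|\PP(X_{t+s}=g)-\pi(g)\right|\ \le\ \frac\varepsilon2+\PP(\mathcal E^c)\ \le\ \varepsilon.
\end{eqnarray*}
In other words, $\tmix(\varepsilon)\le t+s$. Since $N\delta\ge 1$, we have $s=O(N\delta)$. This proves (\ref{window}), and with it Theorems \ref{th:main} and \ref{th:cutoff}.\qed

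\subsection{Elementary groups}
\label{sec:EL}
To prove Corollary \ref{co:EL}, we identify the group generated by (\ref{gens}) and check (\ref{def:exp}). Here $m=1$ and $k=\ell+3$. Recall that $[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)$ when $i,j,l$ are distinct.

\paragraph{The generated group.} Let $G$ be the group generated by (\ref{gens}). Commutators of the first three root subgroups produce $e_{ij}(1)$ for all $i\ne j$. Commutators with these matrices move an entry from any off-diagonal position to any other. The set of those $a\in R$ such that $e_{ij}(a)\in G$ for all $i\ne j$ therefore contains $1,x_1,\ldots,x_\ell$. It is closed under sums and products, so it equals $R$. Thus $G=\mathrm{EL}_3(R)$. In particular $|R|\le|G|\le|R|^9$, that is,
\begin{eqnarray}
\label{dimR}
\dim R\ \le\ N\ \le\ 9\dim R.
\end{eqnarray}

\paragraph{Expansion.} The next lemma follows the method of angles between subgroups, due to Dymara and Januszkiewicz \cite{DJ} and to Ershov and Jaikin-Zapirain \cite{EJ}. We include the argument because we need the explicit decay in $p$.

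\begin{lemma}[Power saving]\label{lm:EL}
If $p\ge 17$, the root subgroups (\ref{gens}) satisfy $\|E_1\cdots E_k-\Pi\|\le 7p^{-1/2}$.
\end{lemma}
\begin{proof}
Let $V$ be the linear span of $1,x_1,\ldots,x_\ell$, and put $H_1:=e_{12}(\FF_p)$, $H_2:=e_{23}(\FF_p)$, $H_3:=e_{31}(V)$. Let $G$ act on the complex space $L^2(\pi)$ by right translations. Write $Q_i$ for the orthogonal projection onto the $H_i$-invariant vectors, and $Q_{ij}$ for the projection onto the vectors invariant under both $H_i$ and $H_j$. Then $Q_1=E_1$, $Q_2=E_2$ and $Q_3=E_3\cdots E_k$. We first show that for $i\ne j$,
\begin{eqnarray}
\label{angle}
\|Q_jQ_i-Q_{ij}\| & \le & c,\qquad\textrm{where}\quad c:=p^{-1/2}.
\end{eqnarray}
The commutators $[x,y]$ with $x\in H_i$, $y\in H_j$ generate a subgroup $Z$ which is central in $\langle H_i,H_j\rangle$. Decompose $L^2(\pi)$ according to the characters $\chi$ of $Z$. Each component is invariant under $H_i$ and $H_j$. On the component where $\chi$ is trivial, the two actions commute, so $Q_jQ_i=Q_{ij}$.

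On any other component, $Q_{ij}=0$, and there is $y\in H_j$ such that $x\mapsto\chi([x,y])$ is a non-trivial character of $H_i$. This character has order $p$. If $v$ is an $H_i$-invariant vector in the component, then $v,yv,\ldots,y^{p-1}v$ are eigenvectors of $H_i$ for $p$ distinct characters. They are therefore orthogonal, and
\begin{eqnarray*}
\|Q_jv\|\ =\ \left\|Q_j\,\frac{v+yv+\cdots+y^{p-1}v}{p}\right\|\ \le\ c\,\|v\|.
\end{eqnarray*}
This proves (\ref{angle}).

Next, set $T_i:=\mathrm{Id}-Q_i$ and $T:=T_1+T_2+T_3$. Any two orthogonal projections satisfy $\|Q+Q'\|\le 1+\|QQ'\|$. By (\ref{angle}), we thus have $T_i+T_j\ge 1-c$ on the kernel of $Q_{ij}$, while $T_i+T_j=0$ on its range. Hence
\begin{eqnarray*}
(T_i+T_j)^2 & \ge & (1-c)(T_i+T_j).
\end{eqnarray*}
Summing over the three pairs gives $T^2+T\ge 2(1-c)T$, that is, $T^2\ge(1-2c)T$. The kernel of $T$ consists of the constants, because $H_1,H_2,H_3$ generate $G$. Since $c\le 1/4$, we conclude that $T\ge 1/2$ on functions of mean zero.

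Finally, let $f$ have mean $0$ and norm $1$, and let $g:=Q_1Q_2Q_3f$. By (\ref{angle}), $\|Q_iQ_j-Q_jQ_i\|\le 2c$. Commuting $T_i$ to the right until it meets $Q_i$, we find $T_1g=0$, $\|T_2g\|\le 2c$ and $\|T_3g\|\le 4c$. Therefore,
\begin{eqnarray*}
\frac12\|g\|^2\ \le\ \langle g,Tg\rangle\ =\ \sum_{i=1}^3\|T_ig\|^2\ \le\ 20c^2,
\end{eqnarray*}
and $\|g\|\le 7c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:EL}]
The hypotheses force $p\to\infty$. Once $p\ge 7^4$, Lemma \ref{lm:EL} shows that (\ref{gens}) is $\theta$-expanding with $\theta=1/4$. By (\ref{dimR}), we have $N\to\infty$ and $\log N/\log p\to 0$. The estimates (\ref{order}) and (\ref{window}) then yield cutoff.
\end{proof}

\end{document}
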